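\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\E}{\operatorname{\mathbb E}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\OPN}{\operatorname{Op}_N}
\newcommand{\TN}{\operatorname{T}_N}
\newcommand{\HN}{\mathcal H_N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\e}{\mathbf e}
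\newcommand{\vm}{\mathbf m}
\newcommand{\vn}{\mathbf n}
\newcommand{\vv}{\mathbf v}
\newcommand{\vw}{\mathbf w}
\newcommand{\vx}{\mathbf x}
\newcommand{\vy}{\mathbf y}
\newcommand{\vQ}{\mathbf Q}
\newcommand{\vzero}{\mathbf 0}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Quantum ergodicity for perturbed cat maps]{On quantum ergodicity for perturbed cat maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that quantum unique ergodicity for cat maps, at almost all values of Planck's constant $\hbar=1/(2\pi N)$, is stable under perturbation. Let $A\in\Sp(2g,\Z)$ be such that no power of $A$ preserves a nontrivial rational isotropic subspace. Along a density one sequence of integers $N$, depending only on $A$, all eigenfunctions of the quantized map remain uniformly distributed after perturbation by any fixed smooth Hamiltonian scaled to size $o(\hbar)$. No genericity is assumed, and the map may also be coupled at this strength to an arbitrary second quantum system. At strength $\kappa\hbar$ the deviation from uniform distribution is $O(\kappa^{1/13})$, and for couplings the scale $o(\hbar)$ is best possible. The unperturbed case contains theorems of P.~Kurlberg and Z.~Rudnick (2001) and of P.~Kurlberg, A.~Ostafe, Z.~Rudnick and I.~E.~Shparlinski (2025). Their proofs rest on the periodicity of the map, which a perturbation destroys. We use instead the commutation relations beyond the Ehrenfest time, Vinogradov's method for exponential sums, and Bernstein's inequality for polynomials.
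\end{abstract}


\maketitle

\tableofcontents

\section{Introduction}

\subsection{Quantum ergodicity and the quantized cat map}

The quantized cat map of Hannay and Berry~\cite{HB} is one of very few chaotic systems for which one can prove that \emph{all} eigenfunctions equidistribute, at least for most values of Planck's constant. It is also highly nongeneric: its propagator is periodic and has a large group of arithmetic symmetries. In this paper we ask whether the equidistribution survives when these features are removed by a perturbation.

We first recall the model, in the notation of~\cite{KORS}. The group $\Sp(2g,\Z)$ acts on the torus $\TT^{2g}=\R^{2g}/\Z^{2g}$, preserving the form
\[
\omega(\vx,\vy)=\vx_1\cdot\vy_2-\vx_2\cdot\vy_1,\qquad \vx=(\vx_1,\vx_2),\ \vy=(\vy_1,\vy_2)\in\R^g\times\R^g.
\]
Write $\e(z)=\exp(2\pi iz)$ and $\e_N(z)=\e(z/N)$. At Planck's constant $\hbar=1/(2\pi N)$ the space of states is $\HN=L^2((\Z/N\Z)^g)$. To a row vector $\vn=(\vn_1,\vn_2)\in\Z^{2g}$ one attaches the unitary operator
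\[
(\TN(\vn)\varphi)(\vQ)=\e_{2N}(\vn_1\cdot\vn_2)\,\e_N(\vn_2\cdot\vQ)\,\varphi(\vQ+\vn_1).
\]
These operators satisfy $\TN(\vn)^*=\TN(-\vn)$ and
\begin{equation}\label{eq:comm}
\begin{split}
\TN(\vm)\TN(\vn)&=\e_{2N}(\omega(\vm,\vn))\TN(\vm+\vn)\\
&=\e_N(\omega(\vm,\vn))\TN(\vn)\TN(\vm).
\end{split}
\end{equation}
For $f\in C^\infty(\TT^{2g})$, with Fourier coefficients $\widehat f(\vn)$, we put
\[
\OPN(f)=\sum_{\vn\in\Z^{2g}}\widehat f(\vn)\TN(\vn),\qquad \|f\|_{\cA}=\sum_{\vn\in\Z^{2g}}|\widehat f(\vn)|.
\]
Throughout, $A\in\Sp(2g,\Z)$ satisfies the usual parity condition $A\equiv I\bmod 2$. Its quantization is a unitary operator $U_N(A)$ on $\HN$ with
\begin{equation}\label{eq:egorov}
U_N(A)^*\TN(\vn)U_N(A)=\TN(\vn A),\qquad \vn\in\Z^{2g};
\end{equation}
see~\cite{KRDuke,Kelmer}. A sequence of unit vectors $\psi_N\in\HN$ is \emph{uniformly distributed} if
\[
\langle\OPN(f)\psi_N,\psi_N\rangle\to\int_{\TT^{2g}}f(\vx)\,d\vx,\qquad f\in C^\infty(\TT^{2g}).
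\]

When $A$ is ergodic, most members of any eigenbasis are uniformly distributed~\cite{BdB}. Quantum unique ergodicity (QUE) is the assertion that there are no exceptions~\cite{RS}. It fails for $g=1$ along a sparse sequence of $N$~\cite{FND}, and for $g>1$ it can fail for all $N$ when there is an invariant rational isotropic subspace~\cite{Kelmer}.

On the positive side, Kurlberg and Rudnick~\cite{KR2001} proved QUE for $g=1$ along a set of integers of density one. Power savings were obtained by Bourgain~\cite{BourgainCat} and by Ostafe, Shparlinski and Voloch~\cite{OSV}. Kurlberg, Ostafe, Rudnick and Shparlinski~\cite{KORS} established QUE along a set of density one in every dimension. They assume that the characteristic polynomial of $A$ is separable, that no ratio of distinct eigenvalues is a root of unity, and that $A$ has no nontrivial invariant rational isotropic subspace. Bhakta and Shparlinski~\cite{BS} treat the powers of a suitable fixed prime. All of these works average an observable over a full period of $A$, modulo $N$ or modulo a divisor of $N$.

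\subsection{Perturbed cat maps}

The standard way to break the arithmetic structure is to compose $A$ with the time one flow of a Hamiltonian $\delta V$, where $V\in C^\infty(\TT^{2g})$ is real~\cite{BO,BK}. The propagator is then, up to the sign convention for $V$,
\begin{equation}\label{eq:pert}
U_N(A)\exp\left(i\kappa\OPN(V)\right),\qquad \kappa=\delta/\hbar.
\end{equation}
Fixing $\kappa$ amounts to changing the subprincipal symbol of the quantization. Quantum ergodicity is known for perturbed cat maps, with a logarithmic rate~\cite{Schubert}, but it allows exceptional eigenfunctions; see the survey~\cite{Nonn} for what is known about these. QUE is known for some maps of zero entropy and their perturbations~\cite{MR,Ros}.

An eigenfunction of~\eqref{eq:pert} is only a quasimode of $U_N(A)$, with error $O(\kappa)$. Averaging an observable over $t$ steps of the unperturbed map therefore costs $O(\kappa t)$. Moreover $t$ must be at least of the order of the Ehrenfest time $\log N$, since for shorter times the evolved observables nearly commute. So a direct comparison with $U_N(A)$ cannot go beyond $\kappa\approx1/\log N$. Our main result passes this barrier and covers the whole range $\kappa=o(1)$.

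We call $A$ \emph{anisotropic} if no power $A^k$, $k\ge1$, preserves a nonzero rational subspace on which $\omega$ vanishes identically. For $g=1$ this means that $A$ is hyperbolic. The matrices in~\cite{KORS} are anisotropic, because under their assumptions $A^k$ and $A$ have the same invariant subspaces.

\begin{theorem}\label{thm:main}
Let $A\in\Sp(2g,\Z)$ be anisotropic. There is a set of integers $\cN$, depending only on $A$ and containing all but $O(x\exp(-\sqrt{\log x}))$ positive integers up to $x$, with the following property. For every real $V\in C^\infty(\TT^{2g})$ and every real sequence $\kappa_N\to0$, all normalized eigenfunctions of
\[
U_N(A)\exp\left(i\kappa_N\OPN(V)\right)
\]
are uniformly distributed as $N\to\infty$, $N\in\cN$.
\end{theorem}

In particular, $\cN$ has density one and contains almost all primes. Taking $\kappa_N=0$ gives a new proof of the equidistribution theorems of~\cite{KR2001,KORS}.

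We prove a quantitative statement for a much wider class of perturbations. Let $\cK$ be any Hilbert space, which we think of as an environment. For example, $\cK$ may carry a spin, as in~\cite{KMM}. Every bounded operator $W$ on $\HN\otimes\cK$ has a unique expansion
\[
W=\sum_{\vm\in\{0,\ldots,N-1\}^{2g}}\TN(\vm)\otimes G_\vm,
\]
and we set $\|W\|_\cA=\sum_\vm\|G_\vm\|$. Since $\TN(\vm)$ depends only on $\vm\bmod N$ up to sign, this norm is submultiplicative by~\eqref{eq:comm}, and $\|\OPN(f)\|_\cA\le\|f\|_\cA$. For $\kappa\ge0$, a \emph{$\kappa$-perturbation} of $U_N(A)$ is a unitary operator
\[
U=(U_N(A)\otimes I)\,W,\qquad \|W\|_\cA\le e^\kappa.
\]
Thus~\eqref{eq:pert} is a $|\kappa|\,\|V\|_\cA$-perturbation. The environment may have any dimension and any internal dynamics, since $\|I\otimes G\|_\cA=1$ for every unitary $G$. The perturbation may depend on $N$ in any way. We write $\TN(\vn)$ and $\OPN(f)$ also for their tensor products with the identity of $\cK$, and define
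\[
\Delta_A(f,N,\kappa)=\sup\left|\langle\OPN(f)\psi,\psi'\rangle-\langle\psi,\psi'\rangle\int_{\TT^{2g}}f(\vx)\,d\vx\right|.
\]
The supremum is over all $\cK$, all $\kappa$-perturbations $U$, and all pairs $\psi,\psi'$ of normalized eigenvectors of $U$.

\begin{theorem}\label{thm:quant}
Let $A\in\Sp(2g,\Z)$ be anisotropic.
\begin{itemize}
\item[(i)] There are a constant $C$ and a set $\cN$ as in Theorem~\ref{thm:main}, both depending only on $A$, such that for all $\kappa\ge0$ and $f\in C^\infty(\TT^{2g})$,
\[
\limsup_{\substack{N\to\infty\\ N\in\cN}}\Delta_A(f,N,\kappa)\le C\kappa^{1/13}\|f\|_\cA.
\]
\item[(ii)] If $f(\vx)=\e(\vn\cdot\vx)$ with $\vn\ne\vzero$, then $\Delta_A(f,N,\kappa)\ge\kappa/4$ for all $N>2\|\vn\|_\infty$ and $0\le\kappa\le1/5$.
\end{itemize}
Hence $\Delta_A(f,N,\kappa_N)\to0$ along $\cN$ for all $f$ if and only if $\kappa_N\to0$ along $\cN$.
\end{theorem}

\begin{rem}
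Take~\eqref{eq:pert} with $\kappa>0$ fixed and $\|V\|_\cA\le1$, and let $\mu$ be a semiclassical measure arising along $\cN$. Part~(i) gives $|\widehat\mu(\vn)|\le C\kappa^{1/13}$ for every $\vn\ne\vzero$. Averaging over $\vn\in q\Z^{2g}$ bounds the mass of the $q$-torsion points by the same quantity. Taking $q=r!$ with $r\to\infty$, we see that all periodic orbits together carry mass at most $C\kappa^{1/13}$. The scars of~\cite{FND} carry mass $1/2$.
\end{rem}

Both theorems come from a statement about the time evolution. It says that every initial state equidistributes, on average, within a logarithmic time, and that no weak driving can prevent this.

\begin{theorem}\label{thm:dyn}
Let $A\in\Sp(2g,\Z)$ be anisotropic. There is a constant $c>0$, depending only on $A$, with the following property. For $0<\eps\le1$ and $\vzero\ne\vn\in\Z^{2g}$ there is a set of integers $\cE(\eps,\vn)$ with
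\[
\sharp\left(\cE(\eps,\vn)\cap[1,x]\right)\ll_{\eps,\vn}x^{1-c\eps^9},
\]
such that if $N\notin\cE(\eps,\vn)$ and $t\ge c^{-1}\eps^{-5}\log N$, then
\[
\left\|\frac1t\sum_{j=1}^tz_j\,(U_j\cdots U_1)^*\TN(\vn)(U_j\cdots U_1)\right\|\le\eps
\]
for all $c\eps^{13}$-perturbations $U_1,\ldots,U_t$ of $U_N(A)$ acting on a common space, and all complex $z_1,\ldots,z_t$ of modulus one.
\end{theorem}

We emphasize what is not proved here. The example in Theorem~\ref{thm:quant}~(ii) uses an environment and frequencies that may be of size $N$. We do not know whether QUE holds exactly for~\eqref{eq:pert} with $V$ and $\kappa$ fixed. Our method says nothing when $\delta$ in~\eqref{eq:pert} is fixed, which is the case of a nonlinear classical map. Finally, it does not remove the exceptional values of $N$, which do exist for $g=1$ by~\cite{FND}.

\subsection{Plan of the proof}

The proof of Theorem~\ref{thm:dyn} follows the evolution for $t\approx K\log N$ steps, with $K$ a large constant.

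\begin{itemize}
\item[(i)] We bound the norm of an average of the operators $\TN(\vw)$, with arbitrary phases, by an exponential sum that involves only their commutators (Lemma~\ref{lem:comm}).

\item[(ii)] We consider time-ordered products of $\nu$ evolved observables. Expanding the perturbation costs a factor $e^{\kappa t}$, which is a small power of $N$. This factor is paid once, whatever the value of $\nu$, because a time-ordered product runs through the evolution only once. In each term the perturbation merely changes the phases, so step~(i) applies (Lemma~\ref{lem:ordered}).

\item[(iii)] The exponential sum is an average of $\e(h/N)$ over certain integers $h$. We show that $h$ is very rarely small (\S~\ref{sec:rec}), and for large $h$ we average over $N$ by Vinogradov's method (\S~\ref{sec:avg}). When $\nu$ is a small multiple of $\log N$, this saves a power of $N$, which pays for step~(ii).

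\item[(iv)] The time-ordered products are the Taylor coefficients of an entire function, bounded by $1$ on the real line by unitarity. By the previous steps it is close to a polynomial of low degree on a long interval. Bernstein's inequality then bounds its derivative at the origin, and this derivative is the time average we want (Lemma~\ref{lem:bern}).
\end{itemize}

Several of these ideas have precedents. That noncommutation at distant times can force an invariant state to be the trace goes back to Narnhofer and Thirring~\cite{NT}, and the behaviour at the Ehrenfest time underlies the bound of Faure and Nonnenmacher~\cite{FN} on scars. Step~(i) is close in spirit to the uncertainty relations of~\cite{GHG}. Expansions in an $\ell^1$-norm, as in step~(ii), are used to simulate quantum circuits close to Clifford circuits~\cite{Bravyi}. Step~(iv) is an instance of the polynomial method; compare~\cite{BBCMW,CGTV}.

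\subsection{Notation}

Each of $X=O(Y)$, $X\ll Y$ and $Y\gg X$ means that $|X|\le CY$ for some constant $C$, and $X\asymp Y$ means $X\ll Y\ll X$. Implied constants, and the constants $C_1,C_2,\ldots$, depend only on $A$ unless a subscript indicates otherwise. We write $\sharp\mathcal S$ for the cardinality of $\mathcal S$, and $\E$ for expectation. Scalar products are linear in the first variable, and $\|\cdot\|$ applied to an operator is the operator norm.

Since $\nu!\ge(\nu/e)^\nu$ and $e^2<8$, for $y>0$ we have
\begin{equation}\label{eq:tail}
\sum_{\nu>8y}\frac{y^\nu}{\nu!}\le\sum_{\nu>8y}e^{-\nu}\le2e^{-8y}.
\end{equation}

\section{Bounding time averages via the commutation relations}\label{sec:op}

\subsection{Averages of the operators $\TN(\vw)$}

\begin{lem}\label{lem:comm}
Let $\Omega$ be a finite probability space. Let $\vw:\Omega\to\Z^{2g}$ and $z:\Omega\to\mathbb C$, with $|z|\le1$. Then
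\[
\left\|\E\,z\TN(\vw)\right\|^8\le\E\,\e_N\left(\omega(\vw_1-\vw_2,\vw_3-\vw_4)\right),
\]
where $\vw_1,\ldots,\vw_4$ are independent copies of $\vw$. The right hand side is real and nonnegative.
\end{lem}

\begin{proof}
Let $\psi\in\HN$ be a unit vector. For $a,b\in\Omega$ put
\[
\xi_a=\overline{z(a)}\TN(-\vw(a))\psi,\qquad M(a,b)=\e_N\left(\omega(\vw(a),\vw(b))\right),
\]
so that $\|\xi_a\|\le1$. Interchanging $\TN(-\vw(b))$ and $\TN(\vw(a))$ by~\eqref{eq:comm}, we obtain
\[
\langle z(a)\TN(\vw(a))\psi,\,z(b)\TN(\vw(b))\psi\rangle=M(a,b)\langle\xi_b,\xi_a\rangle.
\]
Hence $\sigma=\|\E\,z\TN(\vw)\psi\|^2$ equals $\E_a\langle\E_bM(a,b)\xi_b,\xi_a\rangle$. By the Cauchy inequality,
\[
\sigma^2\le\E_a\left\|\E_bM(a,b)\xi_b\right\|^2\le\E_{b,b'}\left|\E_aM(a,b)\overline{M(a,b')}\right|.
\]
A second application gives
\[
\sigma^4\le\E_{b,b'}\left|\E_aM(a,b)\overline{M(a,b')}\right|^2,
\]
and expanding the square yields the stated expression.
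\end{proof}

\subsection{Time-ordered products}\label{sec:ordered}

Let $B=A^k$, with $k\ge1$ to be chosen in \S~\ref{sec:rec}, and take $U_N(B)=U_N(A)^k$. By~\eqref{eq:egorov}, conjugation by $U_N(A)\otimes I$ preserves $\|\cdot\|_\cA$. Hence a product of $k$ operators, each a $\kappa$-perturbation of $U_N(A)$, is a $k\kappa$-perturbation of $U_N(B)$.

Fix $\vn\ne\vzero$ and an integer $t\ge1$. For $\nu\ge1$ consider the random vector
\begin{equation}\label{eq:walk}
\vw=\sum_{i=1}^\nu\epsilon_i\,\vn B^{j_i},
\end{equation}
where the times $j_i\in\{1,\ldots,t\}$ and the signs $\epsilon_i\in\{\pm1\}$ are independent and uniformly distributed. With $\vw_1,\ldots,\vw_4$ independent copies of $\vw$, set
\begin{equation}\label{eq:Phi}
\Phi_\nu(N)=\E\,\e_N\left(\omega(\vw_1-\vw_2,\vw_3-\vw_4)\right)\ge0.
\end{equation}
This quantity does not involve any perturbation.

Now let $U_1,\ldots,U_t$ be $\kappa$-perturbations of $U_N(B)$ on $\HN\otimes\cK$, and let $|z_1|=\ldots=|z_t|=1$. Put
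\[
\cU_j=U_j\cdots U_1,\qquad R_j=\tfrac12\left(z_j\TN(\vn)+\overline{z_j}\TN(-\vn)\right),\qquad Y_j=\cU_j^*R_j\,\cU_j.
\]
Each $Y_j$ is self-adjoint, of norm at most one. Let $a_j$ be the number of $i\le\nu$ with $j_i=j$, and define
\[
M_\nu=\E\,Y_t^{a_t}\cdots Y_1^{a_1},\qquad M_0=I.
\]
Then $\|M_\nu\|\le1$ and $M_1=t^{-1}(Y_1+\ldots+Y_t)$.

\begin{lem}\label{lem:ordered}
For every $\nu\ge1$ we have $\|M_\nu\|\le e^{\kappa t}\,\Phi_\nu(N)^{1/8}$.
\end{lem}

\begin{proof}
Since $\cU_j\,\cU_{j-1}^*=U_j$, we have
\begin{equation}\label{eq:telescope}
\cU_tM_\nu=\E\,R_t^{a_t}U_t\,R_{t-1}^{a_{t-1}}U_{t-1}\cdots R_1^{a_1}U_1.
\end{equation}
There is one factor $R_{j_i}$ for each $i\le\nu$, and we write it as the average of $z_{j_i}^{\epsilon_i}\TN(\epsilon_i\vn)$ over the sign $\epsilon_i$. We also expand
\[
U_j=\sum_\vm U_N(B)\TN(\vm)\otimes G_{j,\vm},\qquad\sum_\vm\|G_{j,\vm}\|\le e^\kappa.
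\]

Fix the frequencies $\vm_1,\ldots,\vm_t$ chosen from $U_1,\ldots,U_t$. In the corresponding term of~\eqref{eq:telescope}, the factor acting on $\cK$ is $G_{t,\vm_t}\cdots G_{1,\vm_1}$, which does not depend on the $j_i$ or the $\epsilon_i$. In the factor acting on $\HN$, we move every $U_N(B)$ to the left, using
\[
\TN(\vv)U_N(B)^j=U_N(B)^j\TN(\vv B^j),
\]
and then apply~\eqref{eq:comm}. This factor becomes
\[
U_N(B)^t\left(\E\,z\TN(\vw)\right)\TN\Bigl(\sum_{j=1}^t\vm_jB^{j-1}\Bigr),
\]
where $\vw$ is given by~\eqref{eq:walk} and $z$ is a function of the $j_i$ and $\epsilon_i$ of modulus one. By Lemma~\ref{lem:comm}, its norm is at most $\Phi_\nu(N)^{1/8}$. Summing over $\vm_1,\ldots,\vm_t$ gives
\[
\|M_\nu\|\le\Phi_\nu(N)^{1/8}\prod_{j=1}^t\sum_\vm\|G_{j,\vm}\|\le e^{\kappa t}\,\Phi_\nu(N)^{1/8}.\qedhere
\]
\end{proof}

\subsection{From high moments to the time average}

We use the following case of Bernstein's inequality~\cite[Chapter~5]{BE}: if $P$ is a polynomial of degree at most $D$, with complex coefficients, then
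\begin{equation}\label{eq:bernstein}
|P'(0)|\le\frac DS\max_{-S\le s\le S}|P(s)|.
\end{equation}

\begin{lem}\label{lem:bern}
In the setting of \S~\ref{sec:ordered}, suppose that for some $S\ge1$ and some integer $D\ge1$,
\begin{equation}\label{eq:cond}
\sum_{D<\nu\le8S}\frac{S^\nu}{\nu!}\,\Phi_\nu(N)^{1/8}\le e^{-\kappa t}.
\end{equation}
Then
\[
\left\|\frac1t\sum_{j=1}^tz_j\,\cU_j^*\TN(\vn)\,\cU_j\right\|\le\frac{6D}S.
\]
\end{lem}

\begin{proof}
For a unit vector $\psi\in\HN\otimes\cK$, let
\[
F(s)=\left\langle e^{isY_t/t}\cdots e^{isY_1/t}\psi,\psi\right\rangle.
\]
For real $s$ every factor is unitary, so $|F(s)|\le1$. The vector $(a_1,\ldots,a_t)$ has the multinomial distribution, so expanding the exponentials gives
\[
F(s)=\sum_{\nu=0}^\infty\frac{(is)^\nu}{\nu!}\langle M_\nu\psi,\psi\rangle.
\]
Let $P(s)$ be the sum of the terms with $\nu\le D$, and let $-S\le s\le S$. The terms with $D<\nu\le8S$ contribute at most $1$ in absolute value, by Lemma~\ref{lem:ordered} and~\eqref{eq:cond}. Those with $\nu>8S$ contribute at most $2e^{-8S}\le1$, by~\eqref{eq:tail}. Hence $|P(s)|\le3$, and~\eqref{eq:bernstein} gives
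\[
|\langle M_1\psi,\psi\rangle|=|P'(0)|\le3D/S.
\]
Since $M_1$ is self-adjoint, $\|M_1\|\le3D/S$. This bounds the real part of the operator in the lemma. Replacing every $z_j$ by $-iz_j$ bounds its imaginary part in the same way.
\end{proof}

It remains to verify~\eqref{eq:cond} for most $N$, which is a purely arithmetic problem.

\section{Linear recurrence sequences}\label{sec:rec}

\subsection{Consequences of anisotropy}

From now on $A$ is anisotropic. We choose $k\ge1$ divisible by the order of every root of unity that is a ratio of eigenvalues of $A$, and put $B=A^k$.

\begin{lem}\label{lem:aniso}
The matrix $B$ is diagonalizable over $\mathbb C$. No eigenvalue of $B$, and no ratio of distinct eigenvalues, is a root of unity. For each $\vzero\ne\vn\in\Z^{2g}$ the sequence
\begin{equation}\label{eq:u}
u(j)=\omega(\vn B^j,\vn),\qquad j\in\Z,
\end{equation}
is not identically zero.
\end{lem}

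\begin{proof}
Suppose that the unipotent part of $B$ is nontrivial. Its logarithm $J$ is a rational nilpotent matrix which commutes with $B$ and satisfies $\omega(\vx J,\vy)=-\omega(\vx,\vy J)$. Let $r\ge1$ be maximal with $J^r\ne0$. Then $\Q^{2g}J^r$ is a nonzero invariant subspace, and it is isotropic because $J^{2r}=0$. This contradicts anisotropy.

If an eigenvalue is a root of unity, then a power of $B$ fixes a rational line, and every line is isotropic. The claim about ratios follows from the choice of $k$. Finally, $\omega(\vn B^i,\vn B^j)=u(i-j)$. So if $u$ vanishes identically, the vectors $\vn B^j$ span an invariant isotropic subspace.
\end{proof}

Let $\lambda_1,\ldots,\lambda_d$ be the distinct eigenvalues of $B$. They are algebraic units, and they are the roots of the minimal polynomial $f_B\in\Z[x]$. Let $\chi>0$ be the smallest nonzero value of $|\log|\lambda_\sigma||$. We denote by $\cL$ the space of sequences $\varphi:\Z\to\Q$ satisfying the linear recurrence with characteristic polynomial $f_B$. Each has a unique representation
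\begin{equation}\label{eq:rep}
\varphi(j)=\sum_{\sigma=1}^dc_\sigma\lambda_\sigma^j.
\end{equation}
For every $\vv\in\Z^{2g}$ the sequence $\omega(\vn B^j,\vv)$ belongs to $\cL$.

We need a uniform version of the Skolem--Mahler--Lech theorem, which is contained in the work of Evertse, Schlickewei and Schmidt~\cite[Theorem~1.2]{ESS}. It applies because no ratio of distinct $\lambda_\sigma$ is a root of unity.

\begin{lem}\label{lem:zeros}
There is an integer $Z$, depending only on $d$, such that every nonzero $\varphi\in\cL$ has at most $Z$ zeros in $\Z$.
\end{lem}

\subsection{Decomposition into lacunary sequences}

Let $K\ge1$ be an integer, let $X$ be a large integer, and put
\begin{equation}\label{eq:t}
t=\lceil K\log X\rceil.
\end{equation}
We call $\varphi\in\cL$ \emph{admissible} if it is integer valued, not identically zero, and $|c_\sigma|\le X$ in~\eqref{eq:rep} whenever $|\lambda_\sigma|=1$. The last condition is vacuous for hyperbolic $A$. A set of indices is \emph{lacunary} for $\varphi$ if the corresponding numbers $|\varphi(j)|$ can be listed so that the first is at least $4X^3$, and each later one is at least three times the one before.

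\begin{lem}\label{lem:lac}
Let $X$ be sufficiently large in terms of $A$ and $K$, and let $\varphi$ be admissible. After removing $O(t/K)$ indices, the set $\{1,\ldots,t\}$ can be partitioned into $O(K)$ sets which are lacunary for $\varphi$.
\end{lem}

\begin{proof}
Put $E(j)=\max_\sigma|c_\sigma\lambda_\sigma^j|$. Then $|\varphi(j)|\le dE(j)$ and $E(j+1)\asymp E(j)$. Inverting a Vandermonde matrix, we also have
\begin{equation}\label{eq:vand}
E(j)\ll\max_{0\le i<d}|\varphi(j+i)|.
\end{equation}

We first remove the indices in $\mathcal I=\{j\in\Z:~E(j)\le X^4\}$. This set is an interval, since $\log E$ is convex, and we claim that it has length $O(\log X)$. Choose $\sigma$ with $c_\sigma\ne0$. By the uniqueness of~\eqref{eq:rep}, Galois automorphisms permute the pairs $(c_\tau,\lambda_\tau)$. Moreover, each $c_\tau$ becomes an algebraic integer after multiplication by the discriminant of $f_B$. Hence the product of $c_\tau\lambda_\tau^j$ over the conjugates $\lambda_\tau$ of $\lambda_\sigma$ is a nonzero rational number with bounded denominator, and so
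\[
\prod_\tau|c_\tau\lambda_\tau^j|\gg1.
\]
By Kronecker's theorem, one of these conjugates has $|\lambda_\tau|\ne1$. If $j-\ell$ and $j+\ell$ lie in $\mathcal I$, with $\ell\ge0$, then this factor is at most $X^4e^{-\chi\ell}$ and the others are at most $X^4$. Thus $e^{\chi\ell}\ll X^{4d}$, which proves the claim. So we have removed $O(\log X)=O(t/K)$ indices.

Next we show that, for a suitable $C_1$, all but at most $Z$ of any $K$ consecutive integers $j$ satisfy
\begin{equation}\label{eq:large}
|\varphi(j)|\ge e^{-C_1K}E(j).
\end{equation}
Let these integers be $a+r$ with $0\le r<K$. For every $\varphi^*\in\cL$ we have
\[
\varphi^*(a+r)=\mathbf b_r\cdot\left(\varphi^*(a),\ldots,\varphi^*(a+d-1)\right),
\]
where $\mathbf b_r\in\Z^d$ is the coefficient vector of $x^r$ modulo $f_B$. Its entries are at most $e^{O(K)}$ in absolute value. Any $Z+1$ of the vectors $\mathbf b_r$ span $\Q^d$, since otherwise some nonzero $\varphi^*\in\cL$ would have $Z+1$ zeros, contrary to Lemma~\ref{lem:zeros}. So among any $Z+1$ values of $r$ there are $d$ for which the $\mathbf b_r$ have a nonzero integer determinant. By Cramer's rule and~\eqref{eq:vand}, one of them satisfies $E(a)\le e^{O(K)}|\varphi(a+r)|$. As $E(a+r)\le e^{O(K)}E(a)$, the assertion follows. We remove the $O(t/K)$ indices in $\{1,\ldots,t\}$ which violate~\eqref{eq:large}.

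For each remaining $j$ we have $E(j)>X^4$. By admissibility, the maximum defining $E(j)$ is attained at some $\sigma$ with $|\lambda_\sigma|\ne1$. We fix such a $\sigma$, and say that $j$ is \emph{rising} if $|\lambda_\sigma|>1$ and \emph{falling} otherwise. If $j$ is rising and $j'>j$, or if $j$ is falling and $j'<j$, then
\[
E(j')\ge e^{\chi|j'-j|}E(j).
\]
Choose an integer $q\ll K$ with $e^{\chi q}\ge3d\,e^{C_1K}$, and split both the rising and the falling indices into residue classes modulo $q$. List the rising classes in increasing order and the falling classes in decreasing order. By~\eqref{eq:large}, successive values of $|\varphi(j)|$ in a class grow by a factor of at least $3$. They are all at least $e^{-C_1K}X^4\ge4X^3$, so each of the at most $2q$ classes is lacunary.
\end{proof}

\subsection{Small values of random sums}

\begin{lem}\label{lem:small}
Let $X$ and $\varphi$ be as in Lemma~\ref{lem:lac}, and let $1\le\nu\le t/K^3$. Then, for independent uniformly distributed $j_i\in\{1,\ldots,t\}$ and $\epsilon_i\in\{\pm1\}$,
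\[
\Prob\left(\Bigl|\sum_{i=1}^{2\nu}\epsilon_i\varphi(j_i)\Bigr|\le X^3\right)\le2\,(C_2/K)^{2\nu}.
\]
\end{lem}

\begin{proof}
Let $\mu$ be the Fej\'er probability measure on $\R$ with
\[
\int\e(hx)\,d\mu(x)=\max\left\{1-\frac{|h|}{2X^3},\,0\right\}.
\]
This function of $h$ is nonnegative, and at least $1/2$ for $|h|\le X^3$. Hence the probability in question is at most
\[
2\int\Theta(x)^{2\nu}\,d\mu(x),\qquad\text{where}\quad\Theta(x)=\frac1t\sum_{j=1}^t\cos(2\pi\varphi(j)x).
\]

Let $\cC$ be a nonempty lacunary set with $m$ elements, and put
\[
\Theta_\cC(x)=\sum_{j\in\cC}\cos(2\pi\varphi(j)x).
\]
A nonempty signed sum of the $\varphi(j)$, over distinct $j\in\cC$, has absolute value at least half that of its largest term, and so at least $2X^3$. We use the classical Riesz product argument. For real $s$ and $|y|\le1$ we have $e^{sy}\le\cosh s+y\sinh s$. Therefore
\begin{align*}
\int e^{s\Theta_\cC}\,d\mu&\le\int\prod_{j\in\cC}\bigl(\cosh s+\cos(2\pi\varphi(j)x)\sinh s\bigr)\,d\mu(x)\\
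&=(\cosh s)^m\le e^{s^2m/2}.
\end{align*}
Combining this with $y^{2\nu}\le(2\nu/(es))^{2\nu}(e^{sy}+e^{-sy})$ for $s=\sqrt{2\nu/m}$, we obtain
\[
\int\Theta_\cC^{2\nu}\,d\mu\le2\,(2\nu m/e)^\nu\le(2\nu m)^\nu.
\]
Now apply Lemma~\ref{lem:lac}. By the Minkowski and Cauchy inequalities,
\[
\|\Theta\|_{L^{2\nu}(\mu)}\ll\frac1K+\frac1t\sum_\cC\sqrt{\nu\,\sharp\cC}\ll\frac1K+\sqrt{\frac{\nu K}t}\ll\frac1K,
\]
and the result follows.
\end{proof}

\section{Exponential sums and averaging over $N$}\label{sec:avg}

\subsection{Exponential sums with reciprocals}

We use Vinogradov's method in the form given by Heath-Brown~\cite[Theorem~4]{HeathBrown}. Suppose that $T=X^\tau$ with $\tau\ge2$, and that a smooth real function $F$ on $(X,2X]$ satisfies
\[
a_rTX^{-r}\le|F^{(r)}(x)|\le b_rTX^{-r},\qquad r\ge3,
\]
for fixed positive sequences $(a_r)$ and $(b_r)$. Then, for every $\delta>0$,
\begin{equation}\label{eq:HB}
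\sum_{X<N\le2X}\e(F(N))\ll X^{1-49/(80\tau^2)+\delta},
\end{equation}
with an implied constant depending only on $\delta$ and the two sequences.

\begin{cor}\label{cor:recip}
If $L\ge3$ and $X^3\le|h|\le X^L$, then
\[
\sum_{X<N\le2X}\e(h/N)\ll_LX^{1-1/(2L^2)}.
\]
\end{cor}

\begin{proof}
Apply~\eqref{eq:HB} with $F(x)=h/x$, $T=|h|/X$, $a_r=2^{-r-1}r!$, $b_r=r!$ and $\delta=1/(10L^2)$, noting that $2\le\tau\le L$.
\end{proof}

\subsection{The mean value of $\Phi_\nu(N)$}

We keep $t$ as in~\eqref{eq:t}, and let $\Phi_\nu(N)$ be given by~\eqref{eq:Phi}.

\begin{lem}\label{lem:mean}
There is a constant $c_0\in(0,1]$, depending only on $A$, with the following property. Put $\eta=c_0K^{-2}$. If $X$ is sufficiently large in terms of $A$, $K$ and $\vn$, then for $1\le\nu\le t/K^3$,
\[
\frac1X\sum_{X<N\le2X}\Phi_\nu(N)\le4\,(C_2/K)^{2\nu}+X^{-\eta}.
\]
\end{lem}

\begin{proof}
We have $\Phi_\nu(N)=\E\,\e(h/N)$ with $h=\omega(\vv,\vv')$, where
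\[
\vv=\sum_{i=1}^{2\nu}\epsilon_i\,\vn B^{j_i},\qquad\vv'=\sum_{i=1}^{2\nu}\epsilon_i'\,\vn B^{j_i'},
\]
and all times and signs are independent and uniform. With $u$ as in~\eqref{eq:u}, we can write
\[
h=\sum_{i=1}^{2\nu}\epsilon_i\varphi(j_i),\qquad\varphi(j)=\omega(\vn B^j,\vv')=\sum_{i=1}^{2\nu}\epsilon_i'\,u(j-j_i').
\]

By Lemma~\ref{lem:aniso}, the sequence $u$ is admissible for large $X$. Since $\varphi(0)=-\sum_i\epsilon_i'u(j_i')$, Lemma~\ref{lem:small} shows that $\varphi$ vanishes identically with probability at most $2(C_2/K)^{2\nu}$.

If $|\lambda_\sigma|=1$, the coefficient of $\lambda_\sigma^j$ in $\varphi$ is $O_\vn(\nu)$, and hence at most $X$ in absolute value. So $\varphi$ is admissible whenever it is nonzero. Conditioning on $\vv'$ and applying Lemma~\ref{lem:small} again, we conclude that
\[
\Prob\left(|h|\le X^3\right)\le4\,(C_2/K)^{2\nu}.
\]

On the other hand, for large $X$ we always have
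\[
|h|\le4\nu^2\max_{|j|\le t}|u(j)|\le X^{C_3K}
\]
with some $C_3\ge3$. We average $\e(h/N)$ over $N$, using the trivial bound when $|h|\le X^3$ and Corollary~\ref{cor:recip} with $L=C_3K$ otherwise. This gives the result with $c_0=1/(3C_3^2)$.
\end{proof}

\subsection{Good integers}

Put
\[
\beta=(C_2/K)^{1/4},
\]
and assume that $K$ is so large that $\beta\le1/8$.

\begin{cor}\label{cor:good}
Let $X$ be sufficiently large in terms of $A$, $K$ and $\vn$. For all but at most $5X^{1-\beta\eta/16}$ integers $N\in(X,2X]$ the following holds. If $U_1,\ldots,U_t$ are $\kappa$-perturbations of $U_N(B)$ with
\[
\kappa\le\frac{\beta\eta}{32K},
\]
and $|z_1|=\ldots=|z_t|=1$, then
\[
\left\|\frac1t\sum_{j=1}^tz_j\,\cU_j^*\TN(\vn)\,\cU_j\right\|\le50\beta.
\]
\end{cor}

\begin{proof}
Set
\[
S=\frac\eta{64}\log X,\qquad D=\lceil8\beta S\rceil,
\]
and let $\Psi(N)$ be the left hand side of~\eqref{eq:cond}. Since $8S\le K^{-2}\log X\le t/K^3$, Lemma~\ref{lem:mean} applies to every $\nu\le8S$. As the function $y^{1/8}$ is concave and subadditive,
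\[
\frac1X\sum_{X<N\le2X}\Phi_\nu(N)^{1/8}\le2\beta^\nu+X^{-\eta/8}=2\beta^\nu+e^{-8S}.
\]
Using~\eqref{eq:tail} with $y=\beta S$, we derive
\[
\frac1X\sum_{X<N\le2X}\Psi(N)\le2\sum_{\nu>8\beta S}\frac{(\beta S)^\nu}{\nu!}+e^{-7S}\le5e^{-8\beta S}.
\]
Hence $\Psi(N)\le e^{-4\beta S}$ for all but at most $5Xe^{-4\beta S}=5X^{1-\beta\eta/16}$ values of $N$. This exceptional set does not depend on the perturbations.

Since $t\le2K\log X$, our assumption on $\kappa$ gives $\kappa t\le4\beta S$. Thus~\eqref{eq:cond} holds for all the remaining $N$, and Lemma~\ref{lem:bern} gives the bound
\[
6D/S\le48\beta+6/S\le50\beta
\]
for large $X$.
\end{proof}

\section{Proof of Theorem~\ref{thm:dyn}}

Given $0<\eps\le1$, choose an integer $K\asymp\eps^{-4}$ such that $50\beta\le\eps/2$. Then
\begin{equation}\label{eq:sizes}
\beta\asymp\eps,\qquad\beta\eta\asymp\eps^9,\qquad\beta\eta/K\asymp\eps^{13}.
\end{equation}
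We apply Corollary~\ref{cor:good} with $X$ running through the powers of two. Let $\cE(\eps,\vn)$ be the union of the resulting exceptional sets, together with the finitely many $N$ which are too small to be covered. Its counting function is $O_{\eps,\vn}(x^{1-\beta\eta/16})$.

Let $N\notin\cE(\eps,\vn)$, let $X$ be the power of two with $X<N\le2X$, and put
\[
t_0=\lceil K\log X\rceil\ll\eps^{-4}\log N.
\]
Let $U_1,\ldots,U_t$ be $c\eps^{13}$-perturbations of $U_N(A)$, and write $\cU_j=U_j\cdots U_1$ and $\cU_0=I$. Apart from at most $2kt_0$ indices, we can partition $\{1,\ldots,t\}$ into blocks of the form
\[
\{a+k,\,a+2k,\ldots,a+t_0k\},\qquad a\ge0.
\]
On such a block,
\[
\cU_{a+ik}=U_i'\cdots U_1'\,\cU_a,\qquad U_i'=U_{a+ik}\cdots U_{a+(i-1)k+1},
\]
and each $U_i'$ is a $kc\eps^{13}$-perturbation of $U_N(B)$. By~\eqref{eq:sizes}, if $c$ is small enough then Corollary~\ref{cor:good} applies to $U_1',\ldots,U_{t_0}'$. Conjugation by $\cU_a$ does not change norms, so the sum over the block has norm at most $\eps t_0/2$. Therefore
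\[
\left\|\frac1t\sum_{j=1}^tz_j\,\cU_j^*\TN(\vn)\,\cU_j\right\|\le\frac\eps2+\frac{2kt_0}t.
\]
If $c$ is small enough, this is at most $\eps$ for $t\ge c^{-1}\eps^{-5}\log N$, and also $c\eps^9\le\beta\eta/16$. This proves the theorem. \qed

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:quant}}

\subsection{The set $\cN$}

For $r\ge1$, let $\cE_r$ be the union of the sets $\cE(1/s,\vn)$ over integers $1\le s\le r$ and vectors with $0<\|\vn\|_\infty\le r$. The sets $\cE_r$ increase with $r$, and the counting function of each saves a power of $x$. Hence we can choose integers $x_1<x_2<\ldots$ such that
\[
\sharp\left(\cE_r\cap[1,x]\right)\le x\exp(-\sqrt{\log x}),\qquad x\ge x_r.
\]
Let $\cN$ be the complement of $\bigcup_r\left(\cE_r\cap[x_r,\infty)\right)$ in the positive integers. If $x_r\le x<x_{r+1}$, then every positive integer up to $x$ outside $\cN$ lies in $\cE_r$. So $\cN$ has the required size. By construction, it meets each $\cE(1/s,\vn)$ in a finite set.

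\subsection{The upper bound}

Let $s\ge1$ be an integer and let $\kappa\le cs^{-13}$. Let $\psi,\psi'$ be normalized eigenvectors of a $\kappa$-perturbation $U$, with eigenvalues $\zeta,\zeta'$. For $z_j=(\zeta'/\zeta)^j$ we have
\[
\langle\TN(\vn)\psi,\psi'\rangle=\left\langle\frac1t\sum_{j=1}^tz_j\,U^{-j}\TN(\vn)U^j\psi,\psi'\right\rangle.
\]
Theorem~\ref{thm:dyn}, with $U_1=\ldots=U_t=U$ and $t$ large, bounds this by $1/s$ whenever $\vn\ne\vzero$ and $N\notin\cE(1/s,\vn)$. For every $\vn$ we also have the trivial bound $1$. Summing over $\vn\ne\vzero$ with the weights $|\widehat f(\vn)|$, we obtain by dominated convergence
\begin{equation}\label{eq:limsup}
\limsup_{\substack{N\to\infty\\ N\in\cN}}\Delta_A(f,N,\kappa)\le\|f\|_\cA/s.
\end{equation}
If $0<\kappa\le c$, we take the largest permitted $s$, for which $1/s\le2(\kappa/c)^{1/13}$. If $\kappa=0$, we let $s\to\infty$. If $\kappa>c$, we use the trivial bound $\|f\|_\cA$. This proves Theorem~\ref{thm:quant}~(i).

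Since $\Delta_A(f,N,\kappa)$ is nondecreasing in $\kappa$, the bound~\eqref{eq:limsup} also shows that $\Delta_A(f,N,\kappa_N)\to0$ along $\cN$ whenever $\kappa_N\to0$. Theorem~\ref{thm:main} is a special case, because
\[
\left\|\exp\left(i\kappa_N\OPN(V)\right)\right\|_\cA\le\exp\left(|\kappa_N|\,\|V\|_\cA\right).
\]

\subsection{The lower bound}

Take $\cK=\HN$. Let $(\delta_\vQ)$ be the orthonormal basis of normalized delta functions, and let a bar denote complex conjugation of matrices in this basis. The unit vector
\[
\psi_0=N^{-g/2}\sum_\vQ\delta_\vQ\otimes\delta_\vQ
\]
satisfies
\begin{equation}\label{eq:ent}
\langle(G\otimes\overline{G'})\psi_0,\psi_0\rangle=N^{-g}\tr(G\,G'^*)
\end{equation}
for all operators $G,G'$ on $\HN$. In particular, it is fixed by $U_0=U_N(A)\otimes\overline{U_N(A)}$.

Let $\vn\ne\vzero$ and $N>2\|\vn\|_\infty$, so that $\tr\TN(\vn)=\tr\TN(2\vn)=0$. The character $\vv\mapsto\e_N(\omega(\vv,\vn))$ is nontrivial, so it has nonpositive real part at some $\vv$. For this $\vv$ we have
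\[
|\sin(\pi\omega(\vv,\vn)/N)|\ge1/\sqrt2.
\]
Put
\[
H=\tfrac12\left(\TN(\vv)\otimes\overline{\TN(\vv+\vn)}+\TN(-\vv)\otimes\overline{\TN(-\vv-\vn)}\right).
\]
This operator is self-adjoint, and $\|H\|\le\|H\|_\cA\le1$. For $\theta\ge0$, the operator $e^{i\theta H}U_0\,e^{-i\theta H}$ is therefore a $2\theta$-perturbation of $U_N(A)$. It has the normalized eigenvector $\psi_\theta=e^{i\theta H}\psi_0$.

Consider $\rho(\theta)=\langle\TN(\vn)\psi_\theta,\psi_\theta\rangle$. By~\eqref{eq:ent} we have $\rho(0)=0$, and clearly $|\rho''|\le4$. By~\eqref{eq:comm} and~\eqref{eq:ent},
\[
|\rho'(0)|=\left|\langle[H,\TN(\vn)]\psi_0,\psi_0\rangle\right|=|\sin(\pi\omega(\vv,\vn)/N)|,
\]
since the second term of $H$ contributes a multiple of $\tr\TN(2\vn)$. Hence for $0\le\theta\le1/10$,
\[
|\rho(\theta)|\ge\theta/\sqrt2-2\theta^2\ge\theta/2.
\]
Taking $\theta=\kappa/2$ proves Theorem~\ref{thm:quant}~(ii). By monotonicity in $\kappa$, it also gives the ``only if'' part of the last assertion of that theorem. \qed

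\end{document}
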